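\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{framed}
\usepackage{float}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Test}{\textsc{Test}}

\title{A Simple Reduction from Earth Mover's Distance to Closest Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beretta, Cohen-Addad, Jayaram and Waingarten proved that an $n^{2-\phi}$-time algorithm for $(1+\eps)$-approximate Closest Pair (CP) in $\ell_1$ yields an $n^{2-\Omega(\phi)}$-time $(1+O(\eps))$-approximation to the Earth Mover's Distance (EMD) in $\ell_p$, for every $p\in[1,2]$. We give a short proof of their theorem, which also has two further features:
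\begin{itemize}
\item The running time is explicitly $\Ot(n^{2-\phi/8}+nd)$, in every dimension $d$.
\item The algorithm returns a perfect matching, and not only an estimate of its cost.
\end{itemize}
The idea is to cut the $n^2$ dual constraints into fixed square tiles and to keep one multiplicative weight per tile. These weights can be stored, so nothing has to be sampled implicitly. Apart from CP, the only algorithms we import are the 1989 scaling algorithms of Gabow and Tarjan, which we run on graphs with $\Ot(n^{5/4})$ arcs.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be two collections of $n$ points in $(\R^d,\ell_p)$, with $p\in[1,2]$. The cost of a perfect matching $M\subseteq X\times Y$ and the Earth Mover's Distance are
\[
\cost(M)=\sum_{(x,y)\in M}\|x-y\|_p,\qquad \EMD(X,Y)=\min_M \cost(M).
\]
The input consists of $2nd$ numbers, while the matching problem has $n^2$ edges. A subquadratic algorithm must therefore leave most edges unexamined.

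\paragraph{The Closest Pair Approach.}
Andoni and Zhang~\cite{AZ23} obtained the first subquadratic $(1+\eps)$-approximation in high dimension. It takes time $n^{2-\Omega(\eps^2)}$ and works by building a sparse spanner. Beretta, Cohen-Addad, Jayaram and Waingarten~\cite{BCJW25} then reduced EMD to approximate bichromatic closest pair (CP), for which faster algorithms are known~\cite{Val15,ACW16}.

Their reduction runs multiplicative weights update (MWU) with a weight for each of the $\Theta(n^2)$ dual constraints. There is no time to write these weights down, and most of their proof is devoted to sampling from them regardless. This raises a question:
\begin{quote}\centering\itshape
Can EMD be reduced to closest pair by an algorithm that stores all of its weights?
\end{quote}
It can, and the resulting proof is much shorter.

\begin{theorem}[Main Theorem, informal version of Theorem~\ref{thm:formal}]\label{thm:informal}
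If $(1+\eps)$-approximate closest pair in $\ell_1$ can be solved in time $n^{2-\phi}$, then for every $p\in[1,2]$ a perfect matching of cost $(1+O(\eps))\cdot\EMD(X,Y)$ in $(\R^d,\ell_p)$ can be found in time $\Ot(n^{2-\phi/8}+nd)$.
\end{theorem}

This contains the main theorem of~\cite{BCJW25}. The CP algorithm of Alman, Chan and Williams~\cite{ACW16} has $\phi=\Omega(\eps^{1/3}/\log(1/\eps))$ for small $\eps$, so after rescaling $\eps$ we recover the same application.

\begin{corollary}
For all sufficiently small $\eps>0$, a $(1+\eps)$-approximate minimum-cost perfect matching in $(\R^d,\ell_p)$, $p\in[1,2]$, can be found with high probability in time $\Ot\big(nd+n^{2-\Omega(\eps^{1/3}/\log(1/\eps))}\big)$.
\end{corollary}

\subsection{High-Level Overview and Conceptual Contribution}

Split $X$ and $Y$ arbitrarily into groups of $s\approx n^{1/8}$ points. A \emph{tile} is the product of a group of $X$ and a group of $Y$. Every tile starts with weight $1$, and we repeat three steps for $\Ot(1)$ rounds.
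\begin{enumerate}
\item \textbf{Sample:} draw $\Ot(n)$ tiles in proportion to their weights.
\item \textbf{Solve:} compute a min-cost flow and its dual potentials, using the sampled pairs together with a crude sparse spanner.
\item \textbf{Reweight:} use CP to test every tile for a violated dual constraint, and double the weight of each tile in which one is found.
\end{enumerate}
This is Clarkson's iterative reweighting scheme~\cite{Cla95}, with the kind of few-round analysis developed for streaming algorithms in~\cite{Ass25,AHS25}. Our contribution is to run it on tiles. The update asks only \emph{whether} a tile contains a violation, and CP answers this in time $\Ot(s^{2-\phi})$ instead of $s^2$. The price is that the sample grows by a factor $s^2$, which we can afford.

\section{Technical Overview}

The dual of the matching problem asks for potentials $\alpha\colon X\cup Y\to\R$ that maximize $\sum_{x\in X}\alpha(x)-\sum_{y\in Y}\alpha(y)$, subject to $\alpha(x)-\alpha(y)\le\|x-y\|_p$ for all $(x,y)\in X\times Y$.

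\paragraph{Every tile is rarely flagged.}
The potentials of a round satisfy every sampled tile. There are only $2^{\Ot(n)}$ possible potential vectors, so by a union bound the violated tiles hold a tiny share of the weight. The total weight therefore stays $O(n^2)$, and no tile is doubled more than $O(\log n)$ times.

\paragraph{Rare violations are harmless.}
The spanner ensures that no relevant constraint is ever violated by more than a factor $K=\Ot(1)$. Hence, averaged over $O(K\log n/\eps)$ rounds, each such constraint holds up to a factor $1+O(\eps)$. Summing over the edges of an optimal matching shows that the average dual value is at most $(1+O(\eps))\EMD(X,Y)$. The dual value of a round bounds the cost of the matching found in that round, so one of these matchings is good.

\paragraph{Testing a tile.}
Fix a threshold $r$. After sorting by potential, the pairs with $\alpha(x)-\alpha(y)>r$ form a staircase, which repeated halving cuts into rectangles. One CP call per rectangle tells us whether some pair of the staircase is noticeably closer than $r$.

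\paragraph{Comparison with~\cite{BCJW25}.}
The earlier proof builds a bi-Lipschitz tree embedding and a sampling-based MWU oracle. It then implements the sampling through retrieval of all close pairs, rejection sampling, estimation of normalizing constants, and a randomized rounding of distances that must withstand adaptivity. None of these steps appears here. The one tool we use that it does not is a classical min-cost flow algorithm for explicit graphs (Fact~\ref{fact:flow}).

\section{Related Work}

\paragraph{Sample and solve.}
Doubling the weights of the constraints violated by the optimum of a sample is due to Clarkson~\cite{Cla95}. Assadi~\cite{Ass25} showed that $O(\log n/\eps)$ such rounds approximate maximum matching. The closest precedent for our Section~\ref{sec:mwu} is the streaming shortest-path algorithm of Assadi, Hoppenworth and Sundaresan~\cite{AHS25}. It adds a spanner to each sample in order to bound the violations, and then averages over rounds; we borrow both ideas. These streaming algorithms read every edge in every round. Boosting a crude approximation of transshipment goes back to~\cite{She17,BFKL21}.

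\paragraph{Geometric tools.}
Our sketches are the $p$-stable hash functions of~\cite{DIIM04}, mapped into the Hamming cube one scale at a time as in~\cite{KOR00}. Turning hash buckets into spanners follows~\cite{HIS13,AZ23}. The halving in Section~\ref{sec:test} is the usual divide and conquer for dominance~\cite{Ben80}. Running CP on small rectangles also occurs in~\cite{BCJW25}, where the rectangles depend on the dual variables and serve to generate samples. Appendix~\ref{sec:scale} adapts a projection step from the appendix of that paper. For later work on spanners, including constructions from nearest neighbor oracles in general metrics, see~\cite{APSZ26}.

\section{Preliminaries}

\paragraph{Notation.}
We write $\|\cdot\|$ for $\|\cdot\|_p$, $\EMD$ for $\EMD(X,Y)$, and $M^*$ for a fixed optimal matching. Input points are labelled, so coinciding points count as distinct. We work on a real RAM with the floor function, which can draw uniform and $p$-stable variables. The notation $\Ot(\cdot)$ hides factors polynomial in $\log n$ and $1/\eps$; such factors also occur in the algorithm of~\cite{BCJW25}. We assume that $n$ exceeds a large constant and that $\eps\ge1/n$, since otherwise the problem can be solved exactly in time $O(n^2d+n^3)=\Ot(nd)$.

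\begin{definition}[Approximate Closest Pair]\label{def:cp}
An \emph{$(\eps,\phi)$-CP algorithm} receives nonempty sets $A,B\subset\R^k$ of at most $m$ points each and runs in time $O(m^{2-\phi}+mk)$. With probability at least $2/3$, it returns a pair in $A\times B$ whose $\ell_1$ distance is at most $1+\eps$ times the minimum over $A\times B$.
\end{definition}

We take $\phi\le1$, as larger values give the same time bound as $\phi=1$.

\begin{fact}[Gabow and Tarjan~\cite{GT89}; see also~\cite{GHKT17,Gol95}]\label{fact:flow}
Consider a directed graph with $m$ arcs, $O(m)$ vertices, and integer arc costs of absolute value at most $W$. Each of the following can be computed in time $O(m^{3/2}\log(mW))$:
\begin{enumerate}[(1)]
\item an integral minimum-cost maximum flow between two given vertices, if all capacities are $1$;
\item the distances from all vertices to a given vertex, if there is no negative cycle.
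\end{enumerate}
\end{fact}

\paragraph{Stable distributions.}
Let $Z$ be the $p$-stable variable with $\E[e^{itZ}]=e^{-|t|^p}$. If $g\in\R^d$ has independent coordinates distributed as $Z$, then $\langle g,v\rangle$ is distributed as $\|v\|\cdot Z$. For all $t>0$,
\begin{equation}\label{eq:stable}
\Pr[|Z|\le t]\le 2t/3\qquad\text{and}\qquad \Pr[|Z|\ge t]\le 2/t.
\end{equation}
The first bound holds because Fourier inversion bounds the density by $\Gamma(1+1/p)/\pi\le1/3$. The second follows from the truncation inequality $\Pr[|Z|\ge2/u]\le\frac1u\int_{-u}^u(1-e^{-|v|^p})\,dv$, whose right side is at most $u$ when $u\le1$.

\paragraph{Normalization.}
By Lemma~\ref{lem:scale} in Appendix~\ref{sec:scale}, we may rescale the input so that
\begin{equation}\label{eq:norm}
n^2\le\EMD\le n^8.
\end{equation}
A pair $(x,y)\in X\times Y$ is \emph{short} if $\|x-y\|\le n^8$. Every pair of $M^*$ is short.

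\section{Hamming Sketches at Every Scale}\label{sec:sketch}

A single family of sketches will remove the dependence on $d$, move us from $\ell_p$ to $\ell_1$, and supply the spanner. For a large absolute constant $C$, set
\[
\lambda=1+10^5\eps,\qquad k=\lceil C\eps^{-2}\log n\rceil,\qquad K=4k^2,\qquad L=\lceil3\log_2n\rceil .
\]
The \emph{scales} are the integers $r_j=\lceil(1+\eps/L)^j\rceil$ for $j=0,\dots,J$, where $J$ is the first index with $r_J\ge n^{13}$. Thus $J=O(\eps^{-1}\log^2n)$ and $r_J\le n^{14}$. For a short pair, let $\rho(x,y)$ be the smallest scale that is at least $\lambda\|x-y\|$. Then
\begin{equation}\label{eq:rho}
\|x-y\|\le\rho(x,y)\le(1+\eps)\lambda\|x-y\|+1 .
\end{equation}

\begin{lemma}\label{lem:sketch}
In time $\Ot(nd)$ we can compute a number $\theta>0$ and maps $\sigma_0,\dots,\sigma_J\colon X\cup Y\to\{0,1\}^k$ with the following guarantee. Write $\Delta_j(x,y)=\|\sigma_j(x)-\sigma_j(y)\|_1$. With probability $1-O(1/n)$, for all $(x,y)\in X\times Y$:
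\begin{enumerate}[(a)]
\item for every $j$, if $\lambda\|x-y\|\le r_j$ then $\Delta_j(x,y)\le\theta$;
\item for every $j$, if $\Delta_j(x,y)\le(1+\eps)\theta$ then $\|x-y\|\le r_j$;
\item if $(x,y)$ is short, then $\sigma_j(x)=\sigma_j(y)$ for some $j$ with $r_j\le K\rho(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coordinate of each $\sigma_j$ is generated independently, as follows. Draw a $p$-stable vector $g$ and a uniform $u\in[0,1]$, and put each point $z$ in the cell $\lfloor\langle g,z\rangle/(8r_j)+u\rfloor$. Each occupied cell draws a fair bit and gives it to all its points. This takes $\Ot(nd)$ time in total. Two points at distance $t\,r_j$ get different bits with probability
\[
F(t)=\tfrac12\,\E\big[\min\{1,\,t|Z|/8\}\big],
\]
which is nondecreasing in $t$. By~\eqref{eq:stable}, $\Pr[\frac12\le|Z|\le8]\ge\frac5{12}$ and $\E\sqrt{|Z|}\le\int_0^\infty\min\{1,2/v^2\}\,dv=\sqrt8$. Using $\min\{1,v\}\le\sqrt v$ for the second inequality below, we get
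\begin{equation}\label{eq:F}
F(b)-F(a)\ge\frac{b-a}{80}\quad(0\le a\le b\le1),\qquad\qquad F(t)\le\frac{\sqrt t}{2}\quad(t\ge 0).
\end{equation}

\emph{Parts (a) and (b).} Let $\mu=F(1/\lambda)$. By~\eqref{eq:F}, $\mu\ge1/(80\lambda)=\Omega(1)$ and
\[
\frac{F(1)-\mu}{\mu}\ge\frac{\lambda-1}{40\sqrt\lambda}\ge7\eps .
\]
Let $\theta$ be any number between $(1+\eps)\mu k$ and $(1+2\eps)\mu k$. We can find one with probability $1-O(1/n)$ by estimating $\mu$ from $O(\eps^{-2}\log n)$ samples of $Z$. By Hoeffding's inequality and a union bound, with probability $1-O(1/n)$ every $\Delta_j(x,y)$ is within $\eps\mu k$ of its mean. If $\lambda\|x-y\|\le r_j$, this gives $\Delta_j(x,y)\le(1+\eps)\mu k\le\theta$. If $\|x-y\|>r_j$, it gives $\Delta_j(x,y)\ge(1+6\eps)\mu k>(1+\eps)\theta$.

\emph{Part (c).} Fix a short pair, let $\rho=\rho(x,y)$, and consider the first $L$ indices $j$ with $(1+\eps/L)^j\ge k^2\rho$. They satisfy $k^2\rho\le r_j\le ek^2\rho+1\le K\rho$, and they are at most $J$ because $K\rho<n^{13}$. For each of them, $\Pr[\sigma_j(x)\ne\sigma_j(y)]\le kF(1/k^2)\le1/2$. These events are independent, so all of them occur with probability at most $2^{-L}\le n^{-3}$. A union bound over the pairs finishes the proof.
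\end{proof}

From now on we fix sketches satisfying (a)--(c). They define the \emph{sketched cost}
\[
c(x,y)=\min\{r_j:\Delta_j(x,y)\le(1+\eps)\theta\},
\]
which is $\infty$ if no $j$ qualifies. It can be evaluated in time $\Ot(1)$, and $c(x,y)\ge\|x-y\|$ by (b).

\section{Computing EMD via Multiplicative Weights on Tiles}\label{sec:mwu}

Let $s=\lceil n^{1/8}\rceil$, and partition each of $X$ and $Y$ into $\lceil n/s\rceil$ groups of at most $s$ points. The products of groups are the $N=\lceil n/s\rceil^2\le n^2$ \emph{tiles}. A \emph{potential} is a function $\alpha\colon X\cup Y\to\{-n^{15},\dots,-1,0\}$. It \emph{violates} a tile if $\alpha(x)-\alpha(y)>c(x,y)$ for some pair $(x,y)$ of the tile.

The algorithm uses two subroutines. The first is the task in Figure~\ref{fig:test}, which is the only place where CP is needed.

\begin{figure}[H]
\begin{framed}
\noindent\textbf{Oracle Task} $\Test(A\times B,\alpha)$.
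\begin{itemize}
\item \textbf{Input}: a tile $A\times B$ and a potential $\alpha$.
\item \textbf{Output}: ``Flag'' or ``Pass''.
\end{itemize}
If the output is ``Flag'', then $\alpha$ violates the tile. If the output is ``Pass'', then $\alpha(x)-\alpha(y)\le\rho(x,y)$ for every short pair $(x,y)$ of the tile.
\end{framed}
\caption{The test applied to every tile in every round.}\label{fig:test}
\end{figure}

Lemma~\ref{lem:test} implements $\Test$ in time $\Ot(s^{2-\phi})$ with failure probability $n^{-10}$. The second subroutine solves the problem on a given sparse set of pairs.

\subsection{Solving a Sparse Instance}

\begin{lemma}\label{lem:solve}
There is an algorithm $\Solve(S)$ which, given $S\subseteq X\times Y$, runs in time $\Ot((n+|S|)^{3/2})$ and returns a perfect matching $M$ and a potential $\alpha$ such that:
\begin{enumerate}[(i)]
\item $\cost(M)\le\sum_{x\in X}\alpha(x)-\sum_{y\in Y}\alpha(y)$;
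\item $\alpha(x)-\alpha(y)\le c(x,y)$ for every $(x,y)\in S$;
\item $\alpha(x)-\alpha(y)\le K\rho(x,y)$ for every short pair $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build an uncapacitated network in which every $x\in X$ supplies one unit and every $y\in Y$ demands one unit. It has an additional \emph{hub} vertex $(j,z)$ for every $j$ and every $z\in\sigma_j(X\cup Y)$, and the following $|S|+\Ot(n)$ or fewer arcs:
\begin{itemize}
\item $x\to y$ of cost $c(x,y)$, for each $(x,y)\in S$ with $c(x,y)<\infty$;
\item $x\to(j,\sigma_j(x))$ of cost $r_j$ and $(j,\sigma_j(y))\to y$ of cost $0$, for all $x\in X$, $y\in Y$ and $j$.
\end{itemize}
By Lemma~\ref{lem:sketch}(c), $M^*$ can be routed through the hubs, so a feasible flow exists. Every arc leaves $X$ or enters $Y$, and no arc enters $X$ or leaves $Y$, so no feasible flow puts more than one unit on an arc. After adding a source and a sink, Fact~\ref{fact:flow}(1) therefore finds an integral flow $f$ that is optimal even without capacities. Its cost $|f|$ is at most $nr_J\le n^{15}$.

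The flow splits into $n$ paths, each a direct arc or a pair of arcs through a hub. Their endpoints form a perfect matching $M$. By Lemma~\ref{lem:sketch}(b), each path costs at least the distance between its endpoints, so $\cost(M)\le|f|$.

Form the residual graph: keep all arcs, and add the reverse of each arc used by $f$, with its cost negated. As $f$ is optimal, there is no negative cycle. Let $\alpha(v)$ be the least cost of a residual path starting at $v$, where the empty path is allowed. These values are integers in $[-|f|,0]$. They are the distances to a new vertex that receives a zero-cost arc from every vertex, so Fact~\ref{fact:flow}(2) computes them.

For every residual arc $u\to v$, the difference $\alpha(u)-\alpha(v)$ is at most the cost of the arc. Applied to direct arcs, this gives (ii). Applied to the two arcs through the hub of Lemma~\ref{lem:sketch}(c), it gives (iii). An arc used by $f$ is present in both directions, so for it the inequality is an equality. Summing over these arcs yields $|f|=\sum_{x}\alpha(x)-\sum_y\alpha(y)$, which gives (i).
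\end{proof}

\subsection{The Update Rule}

\begin{figure}[H]
\begin{framed}
\noindent\textbf{Multiplicative Weights on Tiles.} Let $T=\lceil K\log_2(en^2)/\eps\rceil$ and $q=\lceil40\,Tn\ln n\rceil$.
\begin{enumerate}
\item Give every tile weight $1$.
\item For $t=1,\dots,T$:
\begin{itemize}
\item Draw $q$ tiles independently, with probabilities proportional to the weights. Let $S_t$ be their union.
\item Let $(M_t,\alpha_t)=\Solve(S_t)$.
\item Run $\Test$ with $\alpha_t$ on every tile, and double the weight of each flagged tile.
\end{itemize}
\item Output the cheapest of $M_1,\dots,M_T$.
\end{enumerate}
\end{framed}
\caption{The algorithm.}\label{fig:mwu}
\end{figure}

\begin{lemma}\label{lem:rare}
With probability $1-O(1/n)$, every tile is flagged in at most $\eps T/K$ rounds.
\end{lemma}

\begin{proof}
Condition on the weights at the start of round $t$. Call a potential \emph{bad} if the tiles it violates hold more than a $1/T$ fraction of the total weight. For a fixed bad potential, the probability that none of these tiles is drawn is at most $(1-1/T)^q\le n^{-40n}$. There are at most $n^{32n}$ potentials. So, except with probability $n^{-8n}$, every bad potential violates a tile that was drawn. By Lemma~\ref{lem:solve}(ii), $\alpha_t$ violates no such tile, and hence is not bad.

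With probability $1-O(1/n)$ this happens in all $T$ rounds. Only violated tiles are flagged, so each round multiplies the total weight by at most $1+1/T$, and the final total is at most $eN\le en^2$. A tile flagged $h$ times has weight $2^h$. Therefore $h\le\log_2(en^2)\le\eps T/K$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}[Main Theorem, formal]\label{thm:formal}
Let $\eps\in(0,1)$ and $\phi\in(0,1]$, and suppose that an $(\eps,\phi)$-CP algorithm exists. Then for every $p\in[1,2]$ there is an algorithm which, given two collections $X,Y$ of $n$ points in $(\R^d,\ell_p)$, runs in time $\Ot(n^{2-\phi/8}+nd)$ and, with probability at least $2/3$, outputs a perfect matching $M$ and its cost, where
\[
\EMD(X,Y)\le\cost(M)\le(1+O(\eps))\cdot\EMD(X,Y).
\]
\end{theorem}

\begin{proof}
Rescale the input using Lemma~\ref{lem:scale}, compute the sketches of Lemma~\ref{lem:sketch}, and run the algorithm of Figure~\ref{fig:mwu}. (If the preprocessing fails and a flow problem is infeasible, we output an arbitrary matching.) There are $TN\le n^8$ calls to $\Test$. With probability $1-O(1/n)$, the preprocessing succeeds, all these calls are correct, and the conclusion of Lemma~\ref{lem:rare} holds.

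\paragraph{Approximation.}
Fix $(x,y)\in M^*$, which is a short pair. In a round in which its tile passes, $\alpha_t(x)-\alpha_t(y)\le\rho(x,y)$. In each of the at most $\eps T/K$ other rounds, $\alpha_t(x)-\alpha_t(y)\le K\rho(x,y)$ by Lemma~\ref{lem:solve}(iii). Hence
\[
\frac1T\sum_{t=1}^T\big(\alpha_t(x)-\alpha_t(y)\big)\le(1+\eps)\,\rho(x,y).
\]
Since $M^*$ covers every point exactly once, Lemma~\ref{lem:solve}(i) and~\eqref{eq:rho} give
\[
\frac1T\sum_{t=1}^T\cost(M_t)\le\sum_{(x,y)\in M^*}\frac1T\sum_{t=1}^T\big(\alpha_t(x)-\alpha_t(y)\big)\le(1+\eps)\big((1+\eps)\lambda\cdot\EMD+n\big).
\]
By~\eqref{eq:norm}, $n\le\eps n^2\le\eps\cdot\EMD$. The right side is therefore $(1+O(\eps))\EMD$, and the cheapest $M_t$ costs no more than the average.

\paragraph{Running time.}
Preprocessing takes time $\Ot(nd)$, and there are $T=\Ot(1)$ rounds. In one round:
\begin{itemize}
\item drawing the tiles from the stored weights takes time $\Ot(N+q)=\Ot(n^{7/4})$;
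\item $|S_t|\le qs^2=\Ot(n^{5/4})$, so $\Solve$ takes time $\Ot(n^{15/8})$;
\item the tests take time $N\cdot\Ot(s^{2-\phi})=\Ot(n^2s^{-\phi})=\Ot(n^{2-\phi/8})$;
\item evaluating $\cost(M_t)$ takes time $O(nd)$.
\end{itemize}
As $\phi\le1$, the total is $\Ot(n^{2-\phi/8}+nd)$.
\end{proof}

\paragraph{A better exponent.}
The constant $8$ reflects our choice of a classical flow algorithm. Both tasks of Fact~\ref{fact:flow} can be solved with high probability in time $m^{1+o(1)}$ when the costs are polynomially bounded~\cite{CKLPGS22}. With that algorithm and $s=\lceil n^{1/(2+\phi)}\rceil$, the same proof gives time $n^{2-\phi/(2+\phi)+o(1)}+\Ot(nd)$ for fixed $\eps$.

\section{Testing a Tile via Closest Pair}\label{sec:test}

\begin{lemma}\label{lem:test}
Given an $(\eps,\phi)$-CP algorithm, $\Test(A\times B,\alpha)$ can be implemented in time $\Ot(s^{2-\phi})$. The answer ``Flag'' is always correct, and the probability of an incorrect ``Pass'' is at most $n^{-10}$.
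\end{lemma}

\begin{proof}
For each $j=0,\dots,J$, give $x\in A$ the key $\alpha(x)-r_j$ and $y\in B$ the key $\alpha(y)$. Sort $A\cup B$ by increasing key, placing points of $A$ first in case of ties. Then
\begin{equation}\label{eq:order}
x\in A\text{ comes after }y\in B\quad\Longleftrightarrow\quad\alpha(x)-\alpha(y)>r_j .
\end{equation}
Process this list recursively, stopping at lists of length one:
\begin{enumerate}
\item Cut the list in half. Let $A'$ be the points of $A$ in the second half, and $B'$ the points of $B$ in the first half.
\item If both are nonempty, run CP on $\sigma_j(A')$ and $\sigma_j(B')$, and let $(x',y')\in A'\times B'$ be points with the returned sketches. If $\alpha(x')-\alpha(y')>c(x',y')$, output ``Flag''.
\item Recurse on both halves.
\end{enumerate}
If no flag is raised for any $j$, output ``Pass''. We repeat each CP call $O(\log n)$ times and keep the closest pair found, so that all calls succeed with probability at least $1-n^{-10}$.

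\paragraph{Correctness.}
A flag is raised only when a violating pair has been found. Conversely, suppose that all CP calls succeed and that a short pair $(x,y)$ of the tile has $\alpha(x)-\alpha(y)>\rho(x,y)$. Choose $j$ with $r_j=\rho(x,y)$. By~\eqref{eq:order}, $x$ comes after $y$ in the $j$-th list, so at the step that separates them we have $x\in A'$ and $y\in B'$. By Lemma~\ref{lem:sketch}(a), $\Delta_j(x,y)\le\theta$. The pair returned at this step thus has $\Delta_j(x',y')\le(1+\eps)\theta$, which implies $c(x',y')\le r_j$. As $x'$ comes after $y'$, \eqref{eq:order} gives $\alpha(x')-\alpha(y')>r_j\ge c(x',y')$, and the tile is flagged.

\paragraph{Running time.}
The sketches have dimension $k=\Ot(1)$, so a list of length $m\le2s$ costs $\Ot(m^{2-\phi})\le\Ot(m\cdot s^{1-\phi})$. The lists at one depth of the recursion have total length at most $2s$. There are $O(\log s)$ depths and $J+1=\Ot(1)$ scales.
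\end{proof}

\appendix

\section{Reduction to Polynomially Bounded Cost}\label{sec:scale}

\begin{lemma}\label{lem:scale}
In time $O(nd+n\log n)$ we can find a perfect matching $M_0$ such that $\cost(M_0)\le n^6\cdot\EMD$ with probability at least $1-3/n$.
\end{lemma}

\begin{proof}
Draw a $p$-stable vector $g$, sort each of $X$ and $Y$ by inner product with $g$, and match them in sorted order. This matching $M_0$ minimizes $\sum_{(x,y)\in M}|\langle g,x-y\rangle|$, since uncrossing two pairs on a line never increases their cost. By~\eqref{eq:stable} and a union bound, with probability at least $1-3/n$ all $(x,y)\in X\times Y$ satisfy $n^{-3}\|x-y\|\le|\langle g,x-y\rangle|\le n^3\|x-y\|$. In that case
\[
\cost(M_0)\le n^3\sum_{(x,y)\in M_0}|\langle g,x-y\rangle|\le n^3\sum_{(x,y)\in M^*}|\langle g,x-y\rangle|\le n^6\cdot\EMD.\qedhere
\]
\end{proof}

If $\cost(M_0)=0$, we output $M_0$. Otherwise we rescale the points so that $\cost(M_0)=n^8$, which gives~\eqref{eq:norm}.

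\end{document}
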